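\documentclass{article}

\usepackage[letterpaper, portrait, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\mathsf{dist}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\etal}{\emph{et al.}}

\title{Universal Communication, Distributive Lattices, and a Determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Harms showed that one can decide whether two elements of an $n$-element
  distributive lattice are within distance $k$ from simultaneous messages of
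  $O(k \log k)$ bits if the referee sees the players' randomness, from messages
  of $O(k^2)$ bits if the referee does not, and from deterministic labels of
  $O(k^2 \log n)$ bits. We give one short proof of all three bounds. Each player
  sends $2k+1$ power sums of random field elements, and the referee checks
  whether a determinant vanishes. The test comes from sparse polynomial
  interpolation, and its analysis is a single application of the
  Schwartz--Zippel lemma. The proof also improves the second bound to the
  optimal $O(k \log k)$ and the third to $O(k \log n)$.
\end{abstract}

\section{Introduction}

Suppose Alice and Bob hold finite sets $X$ and $Y$, and a referee wants to learn
whether the sets differ in at most one element. The players may each send one
message, and they share random bits that are hidden from the referee. They can
proceed as follows. They give each possible element $j$ a random value $a_j$ in
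the field with $512$ elements, and each player sends the sum of the values in
their set and the sum of their cubes. Common elements cancel when the messages
are added, so the referee obtains
\[
  p_1 = \sum_{j \in X \sd Y} a_j
  \qquad\text{and}\qquad
  p_3 = \sum_{j \in X \sd Y} a_j^3 \,.
\]
If these sums have at most one term, then $p_1^3 = p_3$. Otherwise $p_1^3 - p_3$
is a nonzero cubic polynomial in the $a_j$, and it vanishes with probability at
most $3/512$. So $18$ bits per player are enough, however large the sets are. In
this paper we will see that the same argument works for any threshold $k$, with a
determinant in place of $p_1^3 - p_3$.

A protocol of this kind is a \emph{universal SMP} (simultaneous message passing)
protocol, in the terminology of Harms \cite{Har20}. In that model the players
hold vertices of a common graph, and the referee sees neither the graph nor the
randomness. Harms used the model to construct graph labeling schemes. The leading
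result of that paper concerns the \emph{$k$-distance} problem, deciding whether
$\dist(x,y) \leq k$, on distributive lattices. Our purpose is to simplify its
proof.

\subsection{Results}

The theorem in question \cite[Theorem 1.3]{Har20} gives three bounds for
$k$-distance on distributive lattices with $n$ elements: $O(k \log k)$ for
weakly-universal protocols, in which the referee does see the randomness;
$O(k^2)$ for universal protocols; and $O(k^2 \log n)$ for labeling schemes.
Definitions are in Section \ref{section:models}. We prove the following.

\begin{theorem}
\label{thm:main}
Let $k \geq 1$ be an integer and let $0 < \epsilon \leq 1/3$. For $k$-distance on
distributive lattices with $n$ elements, there are
\begin{enumerate}
  \item a universal SMP protocol with error $\epsilon$ and cost
    $O(k \log(k/\epsilon))$, which always accepts when $\dist(x,y) \leq k$; and
  \item a labeling scheme of size $O(k \log n)$.
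\end{enumerate}
\end{theorem}

A universal protocol is also weakly-universal, so part 1 with $\epsilon = 1/3$
implies the first two of Harms's bounds, and part 2 implies the third. The proof
quotes two textbook results, Birkhoff's representation theorem (which Harms also
uses) and the Schwartz--Zippel lemma.

\subparagraph*{Comparison with earlier proofs.}
Birkhoff's theorem turns the problem into $k$-Hamming Distance, and we keep this
reduction from \cite{Har20}. The shortest earlier treatment of the rest that we
know is the one in \cite{Har20}, a simplification, credited there to Blais, of the
protocol of Huang \etal~\cite{HSZZ06}. It has three stages. First, the coordinates
are hashed into $O(k^2)$ buckets. This needs a birthday bound, and a further
argument for inputs that are so far apart that collisions are unavoidable.
Second, the bucket parities are compressed by a random linear map, which is
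analyzed by a union bound over a Hamming ball. The referee must know this map, so
the universal protocol omits the second stage and pays $O(k^2)$. Third, labels are
obtained by repeating the universal protocol $O(\log n)$ times and fixing the
randomness (see also \cite{HWZ22}).

Our proof has one random choice and one probability estimate, which covers all
distances above $k$ at once. The same protocol serves both kinds of referee, and
its messages, over a larger field, are the labels. We regard this economy as the
contribution. The sharper bounds are a by-product, and older tools can reach them
with more work. For example, one can apply Newman's theorem \cite{New91} to the
second stage above and have Alice forward the seed.

\subsection{Other Related Work}

\paragraph*{Hankel determinants.}
The determinant test is not ours. Counting the terms in a power sum by the rank of
a Hankel matrix is the idea behind Peterson's decoder for BCH codes \cite{Pet60}
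and the sparse interpolation algorithm of Ben-Or and Tiwari \cite{BT88}. Kaltofen
and Lee \cite{KL03} and Grigorescu, Jung, and Rubinfeld \cite{GJR10} evaluate such
determinants at a random point to test whether a polynomial has few monomials. Up
to indexing, we are applying their test to the linear form
$\sum_{j \in X \sd Y} z_j$.

The closest use in communication that we know is by Ghosh and Simkin \cite{GS19},
who apply the test to a univariate encoding of sets in a protocol for private set
intersection. Their encoding amounts to taking $a_j = u^j$ for a single random
$u$, so the field has to grow with the universe. Our observation is that
independent values $a_j$ keep the degree of the determinant at $O(k^2)$. The test
is then, by itself, an optimal protocol whose referee needs no randomness.

\paragraph*{Hamming distance.}
Clifford, Kociumaka, and Porat \cite{CKP19} sketch strings by combining power sums
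at fixed points with a separate fingerprint; the size depends on the length of the
strings. G\"o\"os \etal~\cite{GHIS25} bound the sign-rank of $k$-Hamming Distance
by expressing it through $\det(A(x) - A(y))$ for suitable real matrices, and Blanc
\etal~\cite{BDH26} use determinant tests for the same problem in an algebraic
model over $\mathbb{R}$ and $\mathbb{C}$.

\paragraph*{Other graph families.}
We do not revisit the results of \cite{Har20} on other families. Its protocol for
planar graphs has since been extended to every fixed distance \cite{HWZ22,EHK22}.

\subsection{Notation}
We write $X \sd Y$ for the symmetric difference of two sets, and $\dist(x,y)$ for
the number of edges on a shortest path between two vertices. Logarithms have base
2, and $O(k \log k)$ means $O(1)$ when $k=1$.

\section{Universal Communication and Labeling Schemes}
\label{section:models}

We recall the models from \cite{Har20}. Fix a family of graphs, a threshold $k$,
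and a number $n$ of vertices. A \emph{decision function} is a map
$F : \zo^c \times \zo^c \to \zo$. It may depend on these data, but it must be the
same for all $n$-vertex graphs in the family.

\begin{definition}
A \emph{universal SMP protocol} for $k$-distance, with cost $c$ and error
$\epsilon$, works as follows. Alice is given an $n$-vertex graph $G$ from the
family and a vertex $x$, and Bob is given $G$ and a vertex $y$. Using shared
randomness, each computes a $c$-bit message, and the referee applies a decision
function to the two messages. For all $G,x,y$, with probability greater than
$1-\epsilon$, the output must be $1$ (accept) if $\dist(x,y) \leq k$ and $0$
otherwise. In a \emph{weakly-universal} protocol, the decision function may also
read the shared randomness.
\end{definition}

\begin{definition}
A \emph{labeling scheme} of size $c$ for $k$-distance consists of a symmetric
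decision function $F$ and, for each $n$-vertex graph $G$ in the family, a map
$\ell : V(G) \to \zo^c$, such that for all vertices $x,y$ we have
$F(\ell(x),\ell(y)) = 1$ iff $\dist(x,y) \leq k$.
\end{definition}

\section{Distances in Distributive Lattices}

We first recall why distances in a distributive lattice are Hamming distances, and
then give the protocol and the labels.

\subsection{Preliminaries}

A \emph{lattice} is a partial order in which any two elements have a greatest
lower bound $x \wedge y$ and a least upper bound $x \vee y$. It is
\emph{distributive} if $\wedge$ distributes over $\vee$. An element $x$
\emph{covers} $y$ if $y < x$ and no element lies strictly between them. Distances
are measured in the undirected \emph{cover graph}, where two elements are adjacent
if one covers the other. A \emph{downset} of a partial order is a subset that
contains everything below each of its members.

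\begin{theorem}[Birkhoff \cite{Bir37}]
For every finite distributive lattice $L$ there is a finite partial order $P$
whose downsets, ordered by inclusion, form a lattice isomorphic to $L$.
\end{theorem}

Fix one such representation for each $L$, and write $X,Y \subseteq P$ for the
downsets representing $x,y \in L$. The next fact is standard.

\begin{lemma}
\label{lemma:distance}
For all $x,y \in L$, we have $\dist(x,y) = |X \sd Y|$.
\end{lemma}
\begin{proof}
If $j$ is maximal in $X \setminus Y$, then it is maximal in $X$, because the
downset $Y$ contains nothing above $j$. So $X \setminus \{j\}$ is a downset, and it
is covered by $X$. Repeating this step leads from $X$ to $X \cap Y$ along
$|X \setminus Y|$ edges. Doing the same from $Y$ gives
$\dist(x,y) \leq |X \sd Y|$. If $X$ covers $Y$, then
$Y \subseteq X \setminus \{j\} \subsetneq X$ forces $Y = X \setminus \{j\}$. Thus
every edge changes exactly one element, which gives the reverse inequality.
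\end{proof}

The error probability will be bounded by the following lemma.

\begin{lemma}[Schwartz--Zippel \cite{Sch80,Zip79}]
\label{lemma:sz}
Let $Q$ be a nonzero polynomial of total degree at most $d$, in any number of
variables, over a finite field $\bF$. If the variables are given independent,
uniformly random values in $\bF$, then $Q$ evaluates to $0$ with probability at
most $d/|\bF|$.
\end{lemma}

\subsection{A Universal Protocol from Power Sums}

\begin{theorem}
\label{thm:protocol}
For all integers $k \geq 1$ and all $0 < \epsilon \leq 1/3$, there is a universal
SMP protocol for $k$-distance on distributive lattices with error $\epsilon$ and
cost $O(k \log(k/\epsilon))$. It always accepts when $\dist(x,y) \leq k$.
\end{theorem}
\begin{proof}
Let $b$ be the least integer with $2^b > (k+1)(k+2)/\epsilon$, and fix a field
$\bF$ with $2^b$ elements. Let $v(t)$ be the column vector
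$(t, t^2, \dotsc, t^{k+1})^\top$. Given the lattice $L$ and the elements $x,y$, the
parties act as follows.
\begin{enumerate}
  \item Alice and Bob use their shared randomness to choose independent, uniformly
    random values $a_j \in \bF$ for $j \in P$. For $Z \subseteq P$, define the
    $(k+1) \times (k+1)$ matrix
    \[
      H(Z) = \sum_{j \in Z} v(a_j)\, v(a_j)^\top ,
      \qquad\text{that is,}\qquad
      H(Z)_{r,s} = \sum_{j \in Z} a_j^{\,r+s} \quad (1 \leq r,s \leq k+1) \,.
    \]
  \item Alice sends $H(X)$ and Bob sends $H(Y)$.
  \item The referee accepts iff $\det\bigl(H(X) + H(Y)\bigr) = 0$.
\end{enumerate}
The referee uses neither $L$ nor the values $a_j$. The entry $H(Z)_{r,s}$ depends
on $r,s$ only through $r+s$, so each matrix can be sent as $2k+1$ field elements.
The cost is therefore $(2k+1)b = O(k \log(k/\epsilon))$.

Let $Z = X \sd Y$, so that $|Z| = \dist(x,y)$ by Lemma \ref{lemma:distance}. Since
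$\bF$ has characteristic 2, we have $H(X) + H(Y) = H(Z)$.

Suppose $|Z| \leq k$. Then $H(Z)$ is a sum of at most $k$ matrices of rank at most
1, so it is singular and the referee accepts.

Now suppose $|Z| > k$, and regard $\det H(Z)$ as a polynomial in the variables
$a_j$. The entry in position $(r,s)$ has degree $r+s$, so the determinant has
degree at most $2(1 + \dotsb + (k+1)) = (k+1)(k+2)$. To see that it is not the zero
polynomial, keep $k+1$ of the variables indexed by $Z$, call them
$a_1, \dotsc, a_{k+1}$, and set the others to $0$. Since $v(0) = 0$, the matrix
becomes $VV^\top$, where $V$ is the square matrix with columns
$v(a_1), \dotsc, v(a_{k+1})$. By Vandermonde's formula, its determinant is
\[
  (\det V)^2 = \prod_{i} a_i^2 \, \prod_{i < j} (a_j - a_i)^2 \,,
\]
a nonzero polynomial. By Lemma \ref{lemma:sz}, the referee accepts with
probability at most $(k+1)(k+2)/2^b < \epsilon$.
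\end{proof}

Taking a larger field gives the labels, and completes the proof of Theorem
\ref{thm:main}.

\begin{corollary}
\label{cor:labels}
There is a labeling scheme of size $O(k \log n)$ for $k$-distance on distributive
lattices with $n$ elements.
\end{corollary}
\begin{proof}
If $k \geq n$, all pairs are within distance $k$ and empty labels suffice.
Otherwise, use the protocol above with $\epsilon = 1/n^2$. Its decision function is
symmetric and depends only on $k$ and $n$. Given $L$, it errs on each of the $n^2$
pairs $(x,y)$ with probability less than $1/n^2$, so some choice of the values
$a_j$ is correct for every pair. Fix this choice and label $x$ with $H(X)$. The
labels have $O(k \log(kn^2)) = O(k \log n)$ bits.
\end{proof}

\begin{remark}
The same messages also reveal the distance when it is small. If
$1 \leq d = |Z| \leq k$, the last paragraph of the proof of Theorem
\ref{thm:protocol}, with $d$ in place of $k+1$, applies to the top-left
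$d \times d$ block of $H(Z)$. Hence, for all $x,y$, the rank of $H(X) + H(Y)$ equals
$\min\{\dist(x,y), k+1\}$ with probability greater than $1-\epsilon$.
\end{remark}

\section{Discussion and Open Problems}

\subparagraph*{Hiding the randomness from the referee.}
Boolean hypercubes are cover graphs of distributive lattices, and Sa\u{g}lam
\cite{Sag18} proved that $k$-distance on hypercubes of sufficiently large dimension
requires $\Omega(k \log k)$ bits, even with interaction and public randomness. So
among bounds independent of $n$, the universal and weakly-universal costs for
distributive lattices are both $\Theta(k \log k)$. Harms \cite{Har20} asks how the
two models compare in general, and our argument does not address this.

\subparagraph*{Beyond lattices.}
Distributivity was needed only for Lemma \ref{lemma:distance}. Theorem
\ref{thm:main} therefore holds, with the same decision function, for all graphs
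that embed isometrically in a hypercube. These include trees and median graphs.

\subparagraph*{Shorter labels.}
In Corollary \ref{cor:labels}, each of the $2k+1$ power sums takes
$\Theta(\log n)$ bits because of the union bound. We do not know whether the
factors $k$ and $\log n$ have to be multiplied.
\begin{question}
Do distributive lattices have $k$-distance labels of size $O(\log n + k \log k)$?
\end{question}

\end{document}
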